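\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Anisotropy dependence of the reversal time in Blume-Capel
ferromagnet: A rigorous low temperature study}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1 cm

\noindent {\bf Abstract:} The reversal of magnetisation in the square lattice
spin-1 Blume-Capel ferromagnet is analysed at low temperature $T$, for an
opposing field of magnitude $h\le 1/4$ and every anisotropy $D\le 2-h$. Earlier
rigorous results concern the vicinity of the triple point $D=2$. For the
Metropolis dynamics on a fixed large lattice, the mean reversal time is proved
to be of order $e^{\Gamma/T}$, with an exact closed formula for $\Gamma$. The
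only exception is the window $|D-1|<h$, where the exponent is determined up to
an additive constant. In all cases it equals $w(D)/h+O(1)$, where $w=8$ for
$D\le0$, $w=8-D^2$ for $0\le D\le1$ and $w=(4-D)^2-2$ for $1\le D\le2$. At low
temperature this law replaces the exponential dependence on $D$ fitted to Monte
Carlo data. Its three branches correspond to square droplets, octagons with zero
spins on the diagonal sides, and octagons fully coated by zero spins. For the
heat bath dynamics on a lattice of side $e^{\lambda/T}$, the exponent is proved
to be $\max\{w/h-2\lambda,\;w/3h\}+O(1)$, the infinite lattice included.

\vskip 1cm
\noindent\textbf{Keywords: Blume-Capel model, Magnetisation reversal, Magnetic
anisotropy, Energy barrier, Nucleation and growth}

%--------------------------------------------------------------------------
\newpage
\noindent{\large\bf I. Introduction}
\vspace{0.5 cm}

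A magnet placed in a weak opposing field can keep its orientation for a very
long time. This time limits both the stability of a stored bit and the speed at
which it can be rewritten. Since the single site anisotropy depends on the
choice of material, one would like to know how it controls the reversal time.

For the Ising ferromagnet the reversal is well understood. The Becker-D\"oring
theory \cite{becker} attributes it to the formation of a critical droplet. The
single droplet and multidroplet regimes were studied by simulation in
\cite{rikvold}. The exact low temperature barrier on a fixed lattice was found by
Neves and Schonmann \cite{neves}. The infinite lattice was treated for vanishing
field \cite{schonmann,ss} and for vanishing temperature \cite{ds}. Koteck\'y and
Olivieri \cite{ko} showed that a next nearest neighbour coupling makes the
critical droplet octagonal.

In the Blume-Capel (BC) model \cite{blume,capel} a spin may also vanish, and the
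anisotropy $D$ favours this value. Naskar and Acharyya \cite{source} simulated
the reversal at temperature $T=1.2$ and field of magnitude $h=0.25$. They fitted
the mean reversal time by $\tau_{av}\sim e^{-gD}$, separately for each sign of
$D$, and found it insensitive to the lattice size. They asked for an extension
of nucleation theory to this model, including the size dependence. Distributed
anisotropy \cite{park} and higher spins \cite{spins} have also been examined.
{\it What is the actual law relating the reversal time to the anisotropy?}

The rigorous answers that we know of (see the review \cite{jacquier}) concern
the vicinity of the triple point $D=2$, $h=0$. Cirillo and Olivieri \cite{co}
found the barrier in the strip $2-h<D<2$. The line $D=2$ was analysed in
\cite{cn,ll,cns}, where sharp prefactors were also obtained. Infinite and growing
lattices, with the zero phase as an intermediate state, were studied in
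\cite{mo,llm}. For $D<2-h$, Cirillo, Jacquier and Spitoni \cite{cjs} treated zero
boundary conditions, assuming $2-D\ll1$. The droplets in these works are
rectangles, possibly framed by zeros. On the equilibrium side, zeros are known
to adsorb at the interface \cite{fs}, the low temperature surface tension was
studied in \cite{hk}, and octagonal shapes occur in a related surfactant model
\cite{cfs}.

Here the whole half line $D\le2-h$ is treated, for every $h\le1/4$. The barrier
is found exactly outside a window of width $2h$ around $D=1$. The dependence on
the lattice size is found to leading order in $1/h$, the window included.
Section II describes the model and the tools, section III contains the results
with their proofs, and section IV is a summary.

%--------------------------------------------------------------------------
\vskip 1 cm
\noindent {\large\bf II. The Model and Method:}
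\vskip 0.5 cm

\noindent With $J=k_B=1$, the Hamiltonian on the periodic $L\times L$ lattice is
\begin{equation}
H=-\sum_{<x,y>}S_x^zS_y^z+D\sum_x(S_x^z)^2+h\sum_xS_x^z,
\qquad S_x^z\in\{+1,0,-1\}.
\end{equation}
Thus $h>0$ is the magnitude of a field pointing downwards. Throughout,
$0<h\le1/4$, $D\le2-h$ and $\beta=1/T$. Initially all spins are $+1$.

In the {\it Metropolis dynamics} of \cite{source}, a site and a trial value are
drawn uniformly and the move is accepted with probability
$\min\{1,e^{-\beta\Delta H}\}$. The unit of time is $L^2$ trials. The reversal
time $\tau$ is the first time at which $M=L^{-2}\sum_xS_x^z$ is negative, and
$\tau_{av}$ is its mean. In the {\it heat bath dynamics} each spin is redrawn at
rate one from its conditional Gibbs distribution.

Put $u_x=1-S_x^z\in\{0,1,2\}$, so that the initial state is $u=0$. Let
\[
A=\{x:u_x\ge1\},\quad B=\{x:u_x=2\},\quad \delta=D+h,\quad \mu=2-\delta\ge0 .
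\]
Sites of $A\setminus B$, which carry zero spins, are called {\it ones}. The
energy relative to the initial state is
\begin{align}
E(u)&=\tfrac12\sum_{<x,y>}(u_x-u_y)^2+\mu|A\setminus B|-2h|B| \nonumber\\
&=\tfrac12|\partial A|+\tfrac12|\partial B|+d+\mu|A|-(\mu+2h)|B|, \label{E}
\end{align}
where $\partial$ denotes the set of boundary bonds and $d$ counts the bonds
joining a $2$ to a $0$. We also use (\ref{E}) for finitely supported
configurations on $\mathbb Z^2$. Note that $E(u)$ is nonincreasing in $D$, and
that $E(u)<0$ requires $B\neq\emptyset$. The only coupling between sites is
$-u_xu_y$, so the sitewise maximum and minimum satisfy
\begin{equation}
E(u\vee v)+E(u\wedge v)\le E(u)+E(v). \label{sub}
\end{equation}
We write $[v,v']=\{u:v\le u\le v'\}$. The letter $C$ denotes absolute constants.
The letter $K$ denotes constants that may depend on $D$, $h$ and a fixed finite
state space, but not on $T$.

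A {\it path} is a sequence of configurations in which each step changes at most
one site. Its {\it height} is its largest energy. Give $u$ the weight
$e^{-\beta E(u)}$ and let $\mathcal E$ be the Dirichlet form. A Metropolis step
$u\to u'$ has conductance at least $K^{-1}e^{-\beta\max\{E(u),E(u')\}}$. For the
heat bath the same holds if the step is routed through the best value at the
updated site. If $v$ is joined to $v'$ by a path of height at most $E(v)+V$, the
Cauchy-Schwarz inequality therefore gives
\[
e^{-\beta E(v)}\,(f(v)-f(v'))^2\le Ke^{\beta V}\mathcal E(f)\quad\mbox{for all }f .
\]
By the resistance formula for the Green function and the variational formula for
the spectral gap \cite{lp}, this has two consequences.
\begin{itemize}
\item[(G1)] From any initial state, the mean time spent at $v$ before hitting
$v'$ is at most $Ke^{\beta V}$.
\item[(G2)] If every $v$ is joined in this way to the same $v'$, the relaxation
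time is at most $Ke^{\beta V}$.
\end{itemize}

The last tool is the classical symmetric rearrangement \cite{hlp}, a relative of
the projections used for Ising droplets in \cite{ac}. We shall apply it to whole
paths. Give the coordinates $0,1,-1,2,-2,\dots$ the {\it ranks}
$1,2,3,4,5,\dots$. Call $u$ {\it centred} if it is nonincreasing in the rank of
each coordinate. In terms of ranks $A$ and $B$ are then Young diagrams, and
column $i+2$ is adjacent to column $i$. Let $u^*$ be obtained by sorting each row
of $u$ in decreasing order along the ranks, and then each column. Its sets
$A^*,B^*$ are the Young diagrams with the same row counts as $A,B$. In particular
$u\le v$ implies $u^*\le v^*$.

\begin{lemma}\label{rearr}
$E(u^*)\le E(u)$.
\end{lemma}
\begin{proof}
It suffices to consider the sorting of rows. Between two adjacent rows,
$\sum u_xu_y$ is a sum of overlaps of level sets, and sorting makes each overlap
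maximal. Within a nonzero row without a $2$, the bond energy is at least $1$.
Within a row containing a $2$ and $j$ ones it is at least $4-\min\{j,2\}$, because
the ascent and the descent each cost at least $1$, and at least $2$ unless they
pass through a one. A sorted row attains these bounds.
\end{proof}

%--------------------------------------------------------------------------
\vskip 1 cm
\noindent {\large\bf III. Analytical results:}
\vskip 0.5 cm

We distinguish three ranges of anisotropy, with the following parameters.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & range & $\sigma$ & $\gamma$ & $e_0$ & $\varepsilon$\\ \hline
(a) & $D<h$ & $4$ & $\max\{\delta,0\}$ & $0$ & not used\\
(b) & $h\le D\le1-h$ & $4$ & $\delta$ & $0$ & $\min\{D-h,\,1-D-h\}$\\
(c) & $1+h\le D\le2-h$ & $2+2\mu$ & $\mu$ & $4$ & $\min\{\mu,\,1-\mu-2h\}$
\end{tabular}
\end{center}
As will be seen, $\sigma$ is the cost of a row or column of a droplet, $\gamma$
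is the gain at a concave corner, and $\varepsilon$ is the barrier for moving a
kink. Always $\gamma\le1$, $\sigma\ge4\gamma$ and $\sigma-2\gamma\ge2$. Define
\[
\ell=\Big\lceil\frac{\sigma}{2h}\Big\rceil,\qquad
m=\Big\lfloor\frac{\gamma}{2h}\Big\rfloor,\qquad
\phi(k)=\gamma k-hk(k+1),\qquad \kappa_0=\sigma-2\gamma-2h,
\]
\[
\kappa=\begin{cases}
\min\{4-2h,\;4-2h-\delta,\;4-3\delta\}&\mbox{in (a)},\\
\kappa_0+\varepsilon&\mbox{in (b) and (c)},
\end{cases}
\]
\begin{equation}
\boxed{\;\Gamma(D)=\sigma(2\ell-1)-2h\ell(\ell-1)-4\phi(m)+e_0+\kappa.\;}
\label{Gamma}
\end{equation}

\begin{theorem}\label{T1}
Consider the Metropolis dynamics with $0<h\le1/4$, $D\le2-h$ and fixed
$L\ge L_0(h)$. If $|D-1|\ge h$, then for all $T>0$
\[
K^{-1}e^{\Gamma(D)/T}\le\tau_{av}\le Ke^{\Gamma(D)/T},
\]
and $T\ln\tau\to\Gamma(D)$ in probability as $T\to0$. If $|D-1|<h$, the lower
bound holds with $\Gamma(1+h)$ and the upper bound with $\Gamma(1-h)$.
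\end{theorem}

Formula (\ref{Gamma}) gives $\Gamma=(\sigma^2/2-\gamma^2)/h+O(1)$. Hence all the
exponents in the theorem are within an absolute constant of $w(D)/h$, where
\begin{equation}
w(D)=\begin{cases}8,&D\le0,\\ 8-D^2,&0\le D\le1,\\ (4-D)^2-2,&1\le D\le2.\end{cases}
\label{w}
\end{equation}
For $D\le-h$, $\Gamma$ is exactly the Ising barrier of \cite{neves} and does not
depend on $D$. For positive $D$ the dependence is quadratic, and the slope of $w$
jumps from $-2$ to $-6$ at $D=1$. At the field $h=1/4$ of \cite{source}, formula
(\ref{Gamma}) takes the following values.
\begin{center}
\begin{tabular}{c|ccccccc}
$D$&$\le-0.25$&$0$&$0.5$&$0.75$&$1.25$&$1.5$&$1.75$\\ \hline
$\Gamma$&$35.5$&$35.25$&$33.25$&$31.5$&$23.5$&$18.25$&$13.5$
\end{tabular}
\end{center}

The proof rests on three lemmas, in which $D$ lies in (a), (b) or (c). The first
eliminates the ones. A {\it line} is a row or a column. Suppose that every line
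meets $A$ and $B$ in intervals, as it does for centred $u$. Let $a$ and $b$ be the
numbers of lines meeting $A$ and $B$. A site $x\notin B$ has $n(x)\le2$ neighbours
in $B$, and is called a {\it notch} if $n(x)=2$. Since
$d=2b-\sum_{u_x=1}n(x)$, equation (\ref{E}) becomes
\begin{equation}
E(u)=a+3b-2h|B|+\sum_{u_x=1}(\mu-n(x)). \label{E2}
\end{equation}
With $N$ the number of notches, set
\[
F(B)=\sigma b+e_0-2h|B|-\gamma N,\qquad
R(b)=\sigma b+e_0-2h\lfloor b^2/4\rfloor-4\phi(m).
\]
The function $F$ has the same form as the droplet energy in \cite{ko}. As
$R(b)-R(b-1)=\sigma-2h\lfloor b/2\rfloor$, $R$ increases up to $b_c=2\ell-1\ge7$
and is nonincreasing afterwards. Writing $R_c=R(b_c)$, we have
$\Gamma=R_c+\kappa$.

\begin{lemma}\label{static}
Let $u$ be centred, with $k_1,\dots,k_4$ notches in the four quadrants, and with
$N_1$ ones that are not notches. Then $\sum k_i\le b$ and
\begin{align}
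F(B)&\ge\sigma b+e_0-2h\lfloor b^2/4\rfloor-\textstyle\sum_i\phi(k_i)\ge R(b),
\label{F}\\
E(u)&\ge F(B)+(a-b)+(1-\delta)N_1\quad\mbox{in (a) and (b)},\label{dry}\\
E(u)&\ge F(B)+(a-b-4)\quad\mbox{in (c)}.\label{wet}
\end{align}
\end{lemma}
\begin{proof}
Each notch lies on two lines meeting $B$, and each line carries at most two
notches, so $N\le b$. The bounding rectangle of $B$ has area at most
$\lfloor b^2/4\rfloor$. Its part outside $B$ consists of four Young diagrams, one
at each corner, whose removable cells are the notches. A diagram with $k$
removable cells has at least $k(k+1)/2$ cells, and $m$ maximises $\phi$ over the
nonnegative integers. This proves (\ref{F}).

In (a) and (b), a one contributes at least $-\gamma$ to the sum in (\ref{E2}) if
it is a notch, and at least $1-\delta\ge0$ otherwise. In (c), the sum is smallest
when the ones are exactly the $2b-N$ sites with $n(x)\ge1$, and then it equals
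$\mu(2b-N)-2b$.
\end{proof}

{\it Can any sequence of spin changes avoid the energy $\Gamma$?} The next lemma
excludes this, whatever the number and shape of the droplets.

\begin{lemma}\label{lower}
There is $n_0(h)$ such that, for $L>n_0$, every path from $0$ to a configuration
with $|A|\ge n_0$ has height at least $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that the height is below $\Gamma$, and stop the path when $|A|$ first
equals $n_0$. Every configuration then has an empty row and an empty column, and
may be regarded as planar. Split each jump $0\leftrightarrow2$ by inserting the
value $1$. The energy of an inserted state is the mean of the two adjacent
energies minus $D$, so it is below $\Gamma+\max\{-D,0\}$. Now replace every state
$u$ by $u^*$. We obtain a path of centred states, with no larger energies, in
which each step adds or removes one site of either $A$ or $B$.

Let $r_i$ be the length of column $i$ of $B$, and $s_i$ the length of column $i+2$
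of $A$. Define an index $I$ as follows.
\begin{itemize}
\item In (a), $I=b$.
\item In (b), $I$ is the number of lines containing at least two sites of $B$.
\item In (c), $I=p+q$. Here $p$ is the number of $i$ with $\min\{r_i,s_i\}\ge2$,
and $q$ is the corresponding number for rows.
\end{itemize}
If $I\le b_c$, then $B$ lies in the union of the first row, the first column and
a square of side $b_c+2$. So $|B|\le(b_c+2)^2+b$, and (\ref{E}) gives
$E\ge a-(b_c+2)^2\ge2\sqrt{|A|}-(b_c+2)^2$. For large $n_0$ the final state must
therefore have $I>b_c$. The index can increase by two only when the site of ranks
$(1,1)$ or $(2,2)$ is added, and then $I\le4$ afterwards. Hence some step
$u\to u'$ takes $I$ from $b_c$ to $b_c+1$. By symmetry we may assume that a column
is responsible. Below, $A$ and $B$ refer to $u$.

{\it Range (a).} A site $x$ outside the bounding rectangle of $B$, with
$n(x)=1$, changes from $1$ to $2$. Suppose that $j$ of its neighbours are ones.
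Neither they nor $x$ are notches, and $a\ge b+1$. The step costs
$2+\delta-2h-j$. So Lemma \ref{static} gives
\[
E(u)\ge R_c+1+(j+1)(1-\delta),\qquad E(u')\ge R_c+4-2h-j\delta .
\]
The state $u'$ is entered by a step $1\to2$, so it is not an inserted state. If
$j\le1$ then $E(u')\ge\Gamma$, a contradiction. If $j\ge2$ then
$E(u)\ge R_c+4-3\delta$. This is at least $\Gamma+\max\{-D,0\}$, because for $D<0$
we have $4-3\delta+D\ge4-2h-\delta$. This is again a contradiction.

{\it Range (b).} A notch $x$ of ranks $(i,2)$, $i\ge3$, changes from $1$ to $2$.
Delete from $B$ the sites that are alone in their row or column. The remaining
set meets $b_c$ lines, so it has $F\ge R_c$. Restoring a deleted site adds one
line and at most two notches, and raises $F$ by at least $\kappa_0>0$. The site
$(i,1)$ is one of them, so $F(B)\ge R_c+\kappa_0$.

The two neighbours of $x$ outside $B$ are not notches. If either is a one,
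(\ref{dry}) gives $E(u)\ge F(B)+1-\delta$. Otherwise the step costs $D-h$, and
$E(u')\ge F(B)+D-h$. In both cases the energy reaches $\Gamma$.

{\it Range (c).} One of $r_{p+1},s_{p+1}$ equals $1$ and the other is at least
$2$. Delete the columns of $B$ beyond $p$ and those of $A$ beyond $p+2$. This
creates no bond between a $2$ and a $0$, and destroys at least
$\max\{r_i-s_i,0\}$ such bonds for each $i>p$. By (\ref{E}) the energy falls by at
least $\sum_{i>p}\psi(r_i,s_i)$, where
\[
\psi(r,s)=1_{r>0}+1_{s>0}+\max\{r-s,0\}+\mu s-(\mu+2h)r .
\]
For $i>p$ we have $\min\{r_i,s_i\}\le1$. With $\mu'=1-\mu-2h\ge0$ and $r,s\ge1$,
\begin{align*}
\psi(0,s)&=1+\mu s, & \psi(1,s)&=\kappa_0+\mu(s-1),\\
\psi(r,0)&=1+\mu' r, & \psi(r,1)&=\kappa_0+\mu'(r-1).
\end{align*}
So every term is nonnegative, and the term $i=p+1$ is at least
$\kappa_0+\varepsilon$. Next delete the rows of $B$ beyond $q$ and those of $A$
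beyond $q+2$. For the same reason the energy does not rise.

If $p,q\ge1$, the remaining state has $b=b_c$ and $a=b_c+4$, and its energy is at
least $R_c$ by (\ref{wet}). If $p$ or $q$ vanishes, what remains is a
$2\times(b_c+2)$ block of ones, of energy $b_c+4+2\mu(b_c+2)$. In this case the
deletion that empties $B$ also removes at least $b_c$ lines of $B$ in the
perpendicular direction, which were not counted in $\psi$. These two amounts add
up to at least $\sigma b_c+4\ge R_c$. In either case $E(u)\ge\Gamma$.
\end{proof}

The energy $\Gamma$ is also sufficient for the reversal.

\begin{lemma}\label{upper}
On $\mathbb Z^2$ there is an increasing path of height at most $\Gamma$ from $0$
to a configuration of negative energy.
\end{lemma}
\begin{proof}
For $p,q\ge2m+3$ with $|p-q|\le1$, let the octagon $Q(p,q)$ be the $p\times q$
rectangle with a staircase of $m(m+1)/2$ sites removed at each corner. Then
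$F(Q(p,q))=R(p+q)\le R_c$, and this is negative once $p+q\ge C/h$. For the
initial stage we use the smaller octagons
\[
Q_k=\{(i,j):|i|,|j|\le k+1,\ |i|+|j|\le k+2\},\qquad -1\le k\le m .
\]
Here $Q_{-1}$ is a single site and $Q_m=Q(2m+3,2m+3)$.

{\it Range (a).} Now $m=0$, so the octagons are rectangles, and we fill them with
$2$'s. The $3\times3$ square is built row by row with energy at most
$24<R(16)\le R_c$. A new line along a side is started with the successive patterns
\[
\begin{array}{ll}
2,\ 22&\mbox{if }D\le-h,\\
1,\ 11,\ 21,\ 22&\mbox{if }-h<D\le0,\\
1,\ 11,\ 111,\ 121,\ 221,\ 222&\mbox{if }0<D<h,
\end{array}
\]
and is completed by jumps $0\to2$. Relative to the rectangle, $j$ consecutive ones
cost $1+j(1-\delta)$ and $j$ consecutive $2$'s cost $4-2hj$. The patterns $21$,
$121$ and $221$ cost $4-\delta-2h$, $4-2\delta-2h$ and $4-\delta-4h$. In each case
the largest cost is $\kappa$.

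{\it Ranges (b) and (c).} Let $B$ be nonempty and connected, and meet lines in
intervals. We {\it dress} it by putting ones on its notches in (b), and on all its
outside neighbours in (c). By (\ref{E2}) the dressed state has energy $F(B)$. Put
$\eta=0$ in (b) and $\eta=2h$ in (c), so that $\gamma+\eta\le1$. We pass
increasingly from the dressed $B$ to the dressed $B'=B\cup\{x\}$ by three kinds of
moves.
\begin{itemize}
\item[(M1)] $x$ is a notch and one new notch appears. Then $F(B')=F(B)-2h$, and
the height is at most $F(B)+\varepsilon$.
\item[(M2)] $x$ is a notch and no new notch appears. Then
$F(B')=F(B)-2h+\gamma$, and the height is at most $F(B')+\eta+\varepsilon$.
\item[(M3)] $x$ opens a new line and $j\le2$ notches appear. Then
$F(B')-F(B)=\sigma-2h-j\gamma\ge\kappa_0$, and the height is $F(B')$.
\end{itemize}
To check the heights, let $\nu$ be the sum of the four neighbouring values of a
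site. Raising it from $0$ to $1$ costs $2+\mu-\nu$, and raising it from $1$ to $2$
costs $6-\mu-2h-\nu$.

In (b), raising the notch $x$ costs $D-h$, and this is all of (M2). In (M1) we may
instead begin with the new notch, at cost at most $1-\delta$, and we choose the
cheaper order. In (M3) we first raise $x$ and then the $j$ new notches to $1$. This
costs at most $2-\delta+j(1-\delta)\le4-2h-j\delta$. Then $x$ is raised to $2$.

In (c), the outside neighbours of $x$ that do not become notches must be raised to
$1$. There is one such site in (M1) and there are two in (M2). Each touches $x$
and another site of $A$, so it costs at most $\mu$. When only one is left, we may
instead raise $x$ first, at cost at most $1-\mu-2h$. This gives the heights
$F(B)+\varepsilon$ and $F(B)+\mu+\varepsilon$, as claimed. In (M3) we first raise
$2-j$ lateral neighbours and the outward neighbour of $x$. This costs at most
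$(2-j)\mu+1+\mu\le\sigma-2h-j\mu$. Then $x$ is raised.

The path is most easily described backwards. To {\it peel} a diagonal side next to
a staircase with $k\le m$ steps, remove its $k+1$ sites in order. This undoes $k$
moves (M1) and then one move (M2). It raises $F$ by $2h(k+1)-\gamma\le2h$.
Meanwhile the energy exceeds its starting value by at most
$2hk+\eta+\varepsilon\le1+\varepsilon$. Since $h\le1/4$, we have
$1+2h\le2-2h\le\kappa_0$.

To go from $Q(p+1,q)$ to $Q(p,q)$, peel the two diagonals adjoining a vertical
side. Then remove the remaining $q-2m-2\ge1$ sites of that side, starting from one
end. This undoes moves (M1), and finally one move (M3) with $j=2$. The height is at
most
\[
\max\{R(p+q+1)+2h+1+\varepsilon,\ R(p+q)+\kappa_0+\varepsilon\}\le\Gamma .
\]
Rows are removed in the same way.

To go from $Q_k$ to $Q_{k-1}$, peel the four diagonals in cyclic order. Remove the
middle site of each horizontal or vertical side as soon as it is alone in its
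line. Each such removal undoes (M3) and lowers $F$ by at least $\kappa_0>4h$. So
every peeling starts at most $2h$ above $F(Q_k)$, the height is at most
$F(Q_k)+\kappa$, and
\begin{equation}
F(Q_{k-1})<F(Q_k)\le F(Q_m)\le R_c . \label{small}
\end{equation}
Finally, the dressed $Q_{-1}$ is created from $0$ by one jump in (b). In (c) we
first create a cross of five ones, with energy at most $6+5\mu\le F(Q_{-1})$, and
then raise its centre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{lower}, a state of energy at least $\Gamma$ is visited by time
$\tau$. By reversibility, the probability of being at $v$ after a given number of
trials is at most $e^{-\beta E(v)}$. Hence
$P(\tau\le t)\le Kte^{-\beta\Gamma}$, which gives the lower bounds.

For the upper bounds we must exclude deeper traps. We use (\ref{sub}), as is done
for the Ising model in \cite{bdh}. Let $(\omega_j)$ be the path of Lemma
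\ref{upper}, which fits in the lattice for large $L$. Let $k$ be the first index
for which $[0,\omega_k]$ contains a state of negative energy, and let $\xi$
minimise $E$ on $[0,\omega_k]$. The path $\xi_j=\omega_j\wedge\xi$, $j\le k$,
leads from $0$ to $\xi$, and
\[
E(\xi_j)\le E(\omega_j)+E(\xi)-E(\omega_j\vee\xi)\le\Gamma .
\]
For any state $v$ we have $E(v\vee\xi_j)\le E(v)+E(\xi_j)-E(v\wedge\xi_j)$. For
$j<k$ this is at most $E(v)+\Gamma$, by the choice of $k$. For $j=k$ it is at most
$E(v)$, by the choice of $\xi$. Now $\xi$ contains a $2$. Repeating the
construction with all translates of $\xi$ joins $v$ to the state $u\equiv2$ with
height at most $E(v)+\Gamma$. Summing (G1) over $v$ gives
$\tau_{av}\le Ke^{\beta\Gamma}$, and Markov's inequality completes the convergence
in probability.

For $|D-1|<h$, recall that $E$ is nonincreasing in $D$. So Lemma \ref{lower} holds
with $\Gamma(1+h)$ and Lemma \ref{upper} with $\Gamma(1-h)$, and the same proof
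applies.
\end{proof}

{\it How does the reversal time depend on the size of the lattice?} On a large
lattice many droplets grow at once. Here we use the heat bath dynamics, because it
preserves the order of configurations. The reversal is read from the sample
average $\langle M(t)\rangle=\langle S_0^z(t)\rangle$.

\begin{theorem}\label{T2}
There is an absolute constant $C_0$ with the following property. Fix $0<h\le1/4$,
$D\le2-h$, $\theta>0$ and $0<\lambda\le\infty$. Consider the heat bath dynamics
with $L=\lceil e^{\lambda/T}\rceil$, where $\lambda=\infty$ means $\mathbb Z^2$.
Put
\[
\theta_c=\max\Big\{\frac{w(D)}{h}-2\lambda,\ \frac{w(D)}{3h}\Big\}.
\]
As $T\to0$, $\langle M(e^{\theta/T})\rangle$ tends to $+1$ if
$\theta<\theta_c-C_0$, and to $-1$ if $\theta>\theta_c+C_0$.
\end{theorem}

To this accuracy, the reversal time falls as $L^{-2}$ until
$T\ln L\approx w/3h$, and is independent of $L$ beyond that. The proof follows the
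nucleation and growth scheme of \cite{schonmann,ds}. The estimates needed for the
BC model are derived below.

For any finitely supported $u$, let $b(u)$ be the number of lines meeting $B^*$.
This is the number of rows meeting $B$ plus the largest row count. It is
increasing in $u$ and subadditive under unions. Lemmas \ref{rearr} and
\ref{static}, with $\phi(k)\le\gamma k$, give for $b=b(u)>0$
\begin{equation}
E(u)\ge F(B^*)-e_0\ge b\rho(b),\qquad
\rho(b)=\sigma-\frac{hb}{2}-\min\Big\{\gamma,\frac{4\phi(m)}{b}\Big\}.
\label{lin}
\end{equation}
Since $|hb_c-\sigma|\le h$, we have $0<\rho(b_c)\le5\sigma/8$. On the initial
interval where $\gamma b<4\phi(m)$ we have $hb\le\gamma$, because
$4\phi(m)\le\gamma^2/h$. There $\rho\ge\sigma-3\gamma/2\ge5\sigma/8$. Beyond this
interval $\rho$ is concave, and if the interval is empty $\rho$ is decreasing.
Therefore
\begin{equation}
\rho(b)\ge\rho(b_c)>0\quad(0<b\le b_c),\qquad (b_c-1)\rho(b_c)\ge w/h-C .
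\label{rho}
\end{equation}

The heat bath dynamics {\it on} $[v,v']$ redraws $u_x$ conditionally on
$v_x\le u_x\le v'_x$. We run all these chains with the same clocks and uniform
random numbers. The state at any time is then increasing in the initial state, in
$v$ and in $v'$. In particular, a chain on $[0,v']$ bounds the true dynamics from
below and uses only the updates in the support of $v'$.

End the path $(\omega_j)$ of Lemma \ref{upper} at the first $Q(p,p)$ with $p$ odd,
$p>\ell$ and negative energy, placed symmetrically about the origin. Call this
centred state $\Omega$. It has $b(\Omega)\le C/h$. Since $\ell-2m\ge1/h\ge4$, the
path passes through the octagon with $b=b_c$. Call that state $Y$. For $|D-1|<h$
we use the path constructed for $D=1-h$.

\begin{lemma}\label{nucl}
There is an absolute constant $V$ such that, with $t_0=e^{\beta(V+1)}$ and $\beta$
large, the chain on $[0,\Omega]$ started at $0$ is at $\Omega$ at time $2t_0$ with
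probability at least $e^{-\beta(w/h+C)}$.
\end{lemma}
\begin{proof}
We first show that, for an absolute $V$,
\begin{equation}
E(\omega_j)\le E(u)+V\quad\mbox{if}\quad \omega_j\le u\le Y
\quad\mbox{or}\quad Y\le u\le\omega_j . \label{ladder}
\end{equation}
If $\omega_j$ precedes $Q_0$, then $E(\omega_j)\le C$, while $E(u)\ge0$ by
(\ref{lin}) and (\ref{rho}). Otherwise let $Q$ be the last octagon up to
$\omega_j$ in the first case, and the first octagon from $\omega_j$ on in the
second. By construction $E(\omega_j)\le F(Q)+C$, and $b=b(u)$ lies between $b(Q)$
and $b_c$. It remains to show $F(B^*)\ge F(Q)-C$.

For $b\ge4m+6$ this follows from (\ref{F}), (\ref{small}) and the monotonicity of
$R$ on each side of $b_c$. For smaller $b$ put $k=\lfloor(b-6)/4\rfloor<m$, so that
$Q$ is one of $Q_0,\dots,Q_k$. We have $\sum k_i\le4k+9$. Also $\phi$ is concave,
with $0\le\phi(k+1)-\phi(k)\le1$. Hence $\sum\phi(k_i)\le4\phi(k)+9$, and
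(\ref{F}) and (\ref{small}) give $F(B^*)\ge F(Q_k)-9\ge F(Q)-9$.

For $|D-1|<h$ the energies along the path are no larger than at $D=1-h$. Moreover
$\mu\ge1-2h$, and at most $2b$ sites have $n(x)\ge1$. So (\ref{E2}) gives
$E(u)\ge F(B^*)-4hb\ge F(B^*)-C$, with $F$ taken at $D=1-h$. Thus (\ref{ladder})
holds in this window too.

By (\ref{sub}) and (\ref{ladder}), the path $v\wedge\omega_j$ joins any
$v\in[0,Y]$ to $0$ with height at most $E(v)+V$. Likewise $v\vee\omega_j$ joins any
$v\in[Y,\Omega]$ to $\Omega$. By (G2), at time $t_0$ the chains on $[0,Y]$ and on
$[Y,\Omega]$ give every state at least half of its equilibrium probability. By
(\ref{ladder}), their partition functions satisfy $Z_1\le Ke^{\beta V}$ and
$Z_2\le Ke^{\beta(V-E(\Omega))}$.

Let $P_t$ be the transition kernel on $[0,\Omega]$. The function
$P_{t_0}(\cdot,\Omega)$ is increasing. We compare with the chain on $[0,Y]$, use
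reversibility, and then compare with the chain on $[Y,\Omega]$:
\begin{align*}
P_{2t_0}(0,\Omega)&\ge\frac1{2Z_1}\sum_{v\le Y}e^{-\beta E(v)}P_{t_0}(v,\Omega)
=\frac{e^{-\beta E(\Omega)}}{2Z_1}\sum_{v\le Y}P_{t_0}(\Omega,v)\\
&\ge\frac{e^{-\beta E(\Omega)}}{2Z_1}\,\frac{e^{-\beta E(Y)}}{2Z_2}
\ge K^{-1}e^{-\beta(E(Y)+2V)} .
\end{align*}
Finally $E(Y)\le w/h+C$.
\end{proof}

Among the minimisers of $E$ on $[0,\Omega]$, choose $z$ with the least
$\sum_xz_x$. By Lemma \ref{rearr} it may be taken centred. It is the unique
minimiser on $[0,z]$, and it equals $2$ at the origin because $E(z)<0$. The chain
on $[0,z]$ started at $z$ dominates its equilibrium. Hence
\begin{equation}
\inf_{t\ge0}P\big(u(t)\ge z\mid u(0)=z\big)\to1\qquad(T\to0), \label{stay}
\end{equation}
and the same holds for any chain dominating this one. The next lemma shows that
this droplet spreads.

\begin{lemma}\label{grow}
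Let $z'$ be a translate of $z$ by one lattice step, and let $t_1=e^{6\beta}$. The
chain on $[0,z\vee z']$ started at $z$ satisfies $u(t_1)\ge z'$ with probability
tending to one.
\end{lemma}
\begin{proof}
Let the step be horizontal. Take $v\in[z,z\vee z']$ and put $g=(z\vee z')-v$. The
rows of $z$ are unimodal, so $g$ has sum at most $2$ on each row. Raise the sites
to their values in $z\vee z'$ one at a time, row after row. At any stage write
$g=g'+g''$, where $g'$ is the part already added. Then
\[
E(v+g')-E(v)=E(z\vee z')-E(v+g'')+\sum_{x}\sum_{y\sim x}g'_xg''_y .
\]
The double sum is at most $5$: the vertical bonds touching the current row give at
most $4$, and the bonds within it at most $1$. Also $(v+g'')\vee z'=z\vee z'$, and
$z'$ minimises $E$ on $[0,z']$. So (\ref{sub}) gives $E(z\vee z')\le E(v+g'')$, and
the path has height at most $E(v)+5$.

By (G1), the mean time spent in $[z,z\vee z']$ before hitting $z\vee z'$ is at most
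$Ke^{5\beta}$. By (\ref{stay}), the mean time spent outside this set up to $t_1$ is
$o(t_1)$. Hence $z\vee z'$ is hit before $t_1$ with probability tending to one. Now
apply (\ref{stay}) to $z'$ from the hitting time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $t=e^{\beta\theta}$.

{\it Late times.} Let $\theta>\theta_c+C_0$ and
$r=\lfloor\min\{L,t/t_1\}/10\rfloor$. Choose at least $K^{-1}r^2$ disjoint
translates of $\Omega$, with centres having even coordinates in $[-r,r]^2$. Divide
$[0,t/2]$ into intervals of length $2t_0$. Each translate and interval provides an
independent trial of Lemma \ref{nucl}. The mean number of successes is at least
\[
K^{-1}\exp\big[\beta\big(2\min\{\lambda,\theta-6\}+\theta-w/h-C\big)\big],
\]
which diverges if $C_0$ is large. So, with probability tending to one, at some
time before $t/2$ the state dominates a translate of $z$ centred at one of these
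points.

From the first success on, use time intervals of length $t_1$. Call a horizontal
unit step in a given interval {\it open} if the corresponding event of Lemma
\ref{grow} occurs. This is an oriented percolation in $1+1$ dimensions, with a
fixed range of dependence and density tending to one. For even $x$ with
$|x|\le r$, an open path leads from $(x,0)$ to $(0,2r)$ with probability tending to
one, uniformly in $x$ and $r$. This is the usual contour estimate \cite{durrett}.
Indeed, the possible paths fill a rectangle with aspect ratio at most $3$. If none
is open, a dual path of some length $k$ separates the two endpoints and crosses at
least $k/4$ closed bonds. There are at most $4k3^k$ dual paths of this length, and
the resulting sum over $k$ tends to zero.

Applying this horizontally and then vertically brings $z$ to the origin in a
further time $4rt_1<t/2$. By (\ref{stay}), $u_0(t)=2$ with probability tending to
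one.

{\it Early times.} Let $\theta<\theta_c-C_0$. A self-avoiding chain of $n$
successive updates at neighbouring sites reaches the origin by time $t$ with
probability at most $(4t)^n/n!$. Taking $n=\lceil20t\rceil$, we may replace $L$ by
$L'=\min\{L,\lceil50t\rceil\}$.

A {\it cluster} is the restriction of $u$ to a connected component of $A$. The
energies of different clusters add. Let $\mathcal R$ be the set of states in which
every cluster has $b\le b_c$ and at most $n_1$ sites, where
$2\sqrt{n_1}-b_c^2\ge w/h$. This set is decreasing. Let $\pi$ be the Gibbs measure
conditioned on $\mathcal R$. Erasing clusters keeps a state in $\mathcal R$, so a
prescribed family $v$ of clusters occurs with $\pi$-probability at most
$e^{-\beta E(v)}$. Only boundedly many allowed clusters contain the origin. They
all have positive energy, by (\ref{lin}) and (\ref{rho}), or by (\ref{E}) if $B$ is
empty. Thus $\pi(u_0\ne0)\to0$.

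Suppose that an update at $x$ can lead out of $\mathcal R$. Let $v$ be the family
of at most four clusters containing $x$ or a neighbour of $x$. There are two
possibilities. If $v$ has at least $n_1$ sites, then $E(v)\ge w/h$ by (\ref{E}),
since it has at most $b_c^2$ sites in $B$. Otherwise, by subadditivity, the values
of $b$ of its clusters sum to at least $b_c-1$, and $E(v)\ge w/h-C$ by (\ref{lin})
and (\ref{rho}). For each $x$ there are at most $K$ such families.

Until it leaves $\mathcal R$, the dynamics started from $\pi$ agrees with the
stationary dynamics in which exits are suppressed. It also dominates the dynamics
started from $0$. Consequently
\[
P(u_0(t)\ne0)\le o(1)+Kt\,L'^2e^{-\beta(w/h-C)} .
\]
This tends to zero for large $C_0$, because
$\theta+2\min\{\lambda,\theta\}<w/h-C_0$. For $|D-1|<h$, take $b_c$ and $\rho$ at
$D=1+h$ and bound every cluster energy from below by its value there.
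\end{proof}

%--------------------------------------------------------------------------
\vskip 1 cm
\noindent {\large\bf IV. Summary}
\vskip 0.3 cm

The low temperature reversal time of the two dimensional BC ferromagnet has been
derived for $h\le1/4$ and $D\le2-h$. For the Metropolis dynamics and $|D-1|\ge h$,
its Arrhenius exponent is exactly (\ref{Gamma}). To leading order in $1/h$ the
exponent is $w(D)/h$ on the whole half line, with $w$ given by (\ref{w}).

The optimal paths explain the three branches of $w$. For $D\le-h$ the zero spins
do not help, and the barrier stays at the Ising value. For $h\le D\le1-h$ they sit
in the notches and make diagonal sides cheaper, which lowers the barrier by about
$D^2/h$. For $D\ge1+h$ they coat the whole droplet. This change produces the
crossover at $D=1$. A law $\tau_{av}\sim e^{-gD}$ can therefore hold at low
temperature only as a local approximation.

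For the heat bath dynamics, the exponent decreases with the lattice size until it
reaches $w/3h$, to leading order, and then stays constant. This agrees
qualitatively with the absence of size effects seen in \cite{source}.

Some questions remain open. In the window $|D-1|<h$, and in Theorem \ref{T2}, the
exponent is determined only up to an additive constant. Theorem \ref{T2} has not
been proved for the Metropolis rule, and the prefactor in Theorem \ref{T1} has not
been computed. The exponents describe the limit $T\to0$, so they do not predict the
values fitted at $T=1.2$ in \cite{source}. The scaling of the saturated
magnetisation and the Avrami law reported there are not treated here.

%--------------------------------------------------------------------------
\end{document}
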